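\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Fc}{\mathscr{F}}

\title{Attracting sets of small topological degree in $\Pb^k(\Cb)$: a short proof of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daurat and Taflin proved that, in a natural family of endomorphisms of $\Pb^k(\Cb)$, a generic small perturbation of an attracting hyperplane is an attracting set of small topological degree. We give a short, self-contained proof of this theorem in every dimension and degree. It rests on a single inequality along two consecutive points of an orbit.
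\end{abstract}

\section{Introduction}

This note concerns the existence of large attracting sets for holomorphic endomorphisms of $\Pb^k$. An open set $U$ is a \emph{trapping region} for such a map $f$ if $f(U)\Subset U$, and the associated \emph{attracting set} is $\Ac=\bigcap_{n\geq0}f^n(U)$. For examples and general properties, see \cite{FS,JW,Ro,Di}.

Daurat \cite{Da} introduced the attracting sets of \emph{small topological degree} (Definition \ref{def:std} below). She proved that they are never algebraic, that in codimension one they are not pluripolar, and that they are abundant in $\Pb^2$. Daurat and Taflin \cite{DT} extended the last result to all dimensions, in the following setting.

Fix $k\geq2$ and $d\geq2$, and put $s=k-1$. Let $\Fc_d$ be the variety of pairs $f=(F,R)$, where $F\colon\Cb^k\to\Cb^k$ and $R\colon\Cb^k\to\Cb$ are homogeneous polynomial maps of degree $d$ and $F^{-1}(0)=\{0\}$. Write the points of $\Pb^k$ as $[z:w]$, with $z\in\Cb^k$ and $w\in\Cb$. For $\varepsilon\in\Cb$, consider the endomorphism
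$$f_\varepsilon[z:w]=[F(z):w^d+\varepsilon R(z)].$$
We prove the existence theorem \cite[Theorem 1.1]{DT}, with an explicit bound.

\begin{theorem}\label{th:main}
There is a non-empty Zariski open set $\Omega\subset\Fc_d$ with the following property. For every $f\in\Omega$ there is $C>0$ such that, for all sufficiently small $\varepsilon\neq0$, the set
$$U_\varepsilon=\{[z:w]\in\Pb^k\,;\ |w|<C|\varepsilon|\,\|z\|\}$$
is a trapping region for $f_\varepsilon$, its attracting set $\Ac_\varepsilon$ has codimension one, and $f_\varepsilon$ is of small topological degree on $\Ac_\varepsilon$. More precisely,
\begin{equation}\label{eq:bound}
\sharp\big(f_\varepsilon^{-2n}(p)\cap U_\varepsilon\big)\leq d\,(d^{2s}-1)^n
\qquad\text{for all }p\in\Pb^k,\ n\geq1,
\end{equation}
where preimages are counted with multiplicity.
\end{theorem}

In particular, $\Ac_\varepsilon$ lies within distance $O(|\varepsilon|)$ of the hyperplane $\{w=0\}$.

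The proofs in \cite{Da,DT} count separately the lines through $[0:1]$ that carry a preimage and the preimages on each line. This leads to two exceptional sets of lines and to a case analysis along backward orbits. To produce an example, \cite{DT} then uses an induction on the dimension with triangular linear systems, a theorem of Fakhruddin \cite{Fa} on periodic points in invariant subvarieties, and two successive very generic choices.

We avoid these steps by counting preimages in the coordinate $v=(w/\varepsilon)^d$ instead of $w$. The two counts then merge into one, which is bounded by the order of vanishing $m$ of a single polynomial. The set $\Omega$ is defined by one inequality on $m$. In the example, $m$ is the number of solutions of one equation in roots of unity, up to a factor $d$, and it is estimated in a few lines.

Several ingredients come from earlier work. The trapping region, and the plan of combining an algebraic condition with one example, are those of \cite{Da}. The example uses, as in \cite{DT}, a map $F$ built from the monomials $z_i^d$ and the polynomial $R=(\sum z_i)^d$. Composing the power map with a generic linear map to prevent returns to a bad set is a known device, see e.g.\ \cite{DS}. No result of these papers is used in the proof. The other theorems of \cite{DT}, on attracting currents and Lyapunov exponents, are independent of the existence theorem and are not reproved here.

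Section \ref{sec:as} contains the definitions and the trapping region. In Section \ref{sec:ex} we define $\Omega$, prove \eqref{eq:bound}, and show that $\Omega$ is not empty.

\section{Attracting sets near a hyperplane}\label{sec:as}

The following notions are due to Daurat \cite{Da}. The \emph{dimension} of an attracting set is the largest $l$ such that it supports a non-zero positive closed current of bidimension $(l,l)$.

\begin{definition}\label{def:std}
An endomorphism $f$ of $\Pb^k$ of algebraic degree $d$ is of small topological degree on an attracting set of dimension $l$ if, for some trapping region $U$ of this set and every $p\in\Pb^k$,
$$\limsup_{n\to\infty}\ \big(\sharp(f^{-n}(p)\cap U)\big)^{1/n}<d^{\,l}.$$
\end{definition}

Let $f=(F,R)\in\Fc_d$. By homogeneity, there is $C>0$ such that $|R(z)|+\|z\|^d<C\|F(z)\|$ for all $z\neq0$. Put
$$V=\{(z,v)\in\Cb^k\times\Cb\,;\ z\neq0,\ |v|\leq C^d\|z\|^d\}.$$
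From now on $t=\varepsilon^{d-1}$, and we assume that $0<|t|\leq C^{-d}$. Then
\begin{equation}\label{eq:trap}
|R(z)+tv|<C\|F(z)\|\qquad\text{for }(z,v)\in V.
\end{equation}
For $v=(w/\varepsilon)^d$ we have
\begin{equation}\label{eq:change}
w^d+\varepsilon R(z)=\varepsilon\,(R(z)+tv),
\end{equation}
so \eqref{eq:trap} gives $f_\varepsilon(\overline{U_\varepsilon})\subset U_\varepsilon$. Thus $U_\varepsilon$ is a trapping region.

Its attracting set $\Ac_\varepsilon$ has dimension $s$. Indeed, $\Ac_\varepsilon\neq\Pb^k$, so the dimension is less than $k$. On the other hand, the positive closed currents $d^{-ns}(f_\varepsilon^n)_*[w=0]$ have mass one and are supported in the decreasing compact sets $f_\varepsilon^n(\overline{U_\varepsilon})$. Any of their limit values is therefore supported in $\Ac_\varepsilon$.

\section{Existence of attracting sets of small topological degree}\label{sec:ex}

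We now prove Theorem \ref{th:main}. The first subsection shows that its conclusion holds on a Zariski open set $\Omega$, and the second gives a point of $\Omega$. We denote by $\mu_d$ the group of $d$-th roots of unity.

\subsection{An algebraic condition on two consecutive points}

For $f=(F,R)\in\Fc_d$ and $(z,v)\in\Cb^k\times\Cb$, define the monic polynomial
$$Q_{z,v}(T)=\prod_{F(x)=z}\big((R(x)+T)^d-v\big),$$
where $x$ runs over the $d^k$ solutions in $\Cb^k$, repeated according to multiplicity.

The coefficients of $Q_{z,v}$ are regular functions of $(f,z,v)$. To see this, note that $\|F(x)\|\geq c\|x\|^d$ with $c>0$ locally uniform in $f$. Hence $(f,x)\mapsto(f,F(x))$ is a proper self-map of the smooth variety $\Fc_d\times\Cb^k$ with finite fibres. Such a morphism is finite and flat. So the direct image of the structure sheaf is locally free, and $Q_{z,v}(T)$ is the determinant of multiplication by $(R+T)^d-v$ on it.

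For $y\in\Cb^k\setminus\{0\}$, let $m(y)$ be the order of vanishing of $Q_{F(y),R(y)^d}$ at $T=0$. Looking at each factor, we find
\begin{equation}\label{eq:m}
m(y)=\begin{cases}
\sharp\{x\,;\ F(x)=F(y),\ R(x)^d=R(y)^d\}&\text{if }R(y)\neq0,\\[2pt]
d\cdot\sharp\{x\,;\ F(x)=F(y),\ R(x)=0\}&\text{if }R(y)=0,
\end{cases}
\end{equation}
where $x$ is again counted with multiplicity. In particular, $m(y)$ depends only on $[y]\in\Pb^s$. We set
$$\Omega=\big\{f\in\Fc_d\,;\ m(y)\,m(F(y))<d^{2k}\ \text{ for all }[y]\in\Pb^s\big\}.$$

\begin{lemma}\label{le:open}
The set $\Omega$ is Zariski open.
\end{lemma}

\begin{proof}
The condition $m(y)\geq a$ says that the coefficients of $1,T,\ldots,T^{a-1}$ in $Q_{F(y),R(y)^d}$ vanish, so it defines a Zariski closed subset of $\Fc_d\times\Pb^s$. Since $m\leq d^{k+1}$, the set where $m(y)m(F(y))\geq d^{2k}$ is a finite union of closed sets $\{m(y)\geq a,\ m(F(y))\geq b\}$. Its projection to $\Fc_d$ is the complement of $\Omega$, and it is closed because $\Pb^s$ is projective.
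\end{proof}

\begin{proposition}\label{prop:count}
If $f\in\Omega$ and $\varepsilon\neq0$ is small enough, then \eqref{eq:bound} holds and $f_\varepsilon$ is of small topological degree on $\Ac_\varepsilon$.
\end{proposition}

\begin{proof}
Consider the polynomial self-maps of $\Cb^k\times\Cb$
\begin{gather*}
\widehat f_\varepsilon(z,w)=\big(F(z),\,w^d+\varepsilon R(z)\big),\qquad
\pi(z,w)=\big(z,(w/\varepsilon)^d\big),\\
g_t(z,v)=\big(F(z),\,(R(z)+tv)^d\big).
\end{gather*}
By \eqref{eq:change} we have $\pi\circ\widehat f_\varepsilon=g_t\circ\pi$, and by \eqref{eq:trap} we have $g_t(V)\subset V$. Let $N_t(p)$ be the number of distinct points of $g_t^{-1}(p)\cap V$. The action $\lambda\cdot(z,v)=(\lambda z,\lambda^dv)$ of $\Cb^*$ is free on $V$ and satisfies $g_t(\lambda\cdot q)=\lambda^d\cdot g_t(q)$. Therefore $N_t$ is invariant under this action. It is also divisible by $d$, since $\mu_d$ acts freely on $g_t^{-1}(p)\cap V$.

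\medskip\noindent
\emph{Step 1. If $t_j\to0$ and $p_j\to(F(y),R(y)^d)$ with $y\neq0$, then $N_{t_j}(p_j)\leq m(y)$ for large $j$.}

Write $p_j=(z_j,v_j)$, and let $(x,a)\in V$ be a preimage of $p_j$ under $g_{t_j}$. Then $F(x)=z_j$, and $T=t_ja$ is a root of the factor $(R(x)+T)^d-v_j$ of $Q_{p_j}$. As $t_j\neq0$, distinct preimages give distinct pairs $(x,T)$. Moreover, $x$ is bounded independently of $j$ because $F$ is proper, and so is $a$ because $(x,a)\in V$. Hence $N_{t_j}(p_j)$ is at most the number of roots of $Q_{p_j}$, with multiplicity, in a disc centred at $0$ of radius $O(|t_j|)$. Since $Q_{p_j}\to Q_{F(y),R(y)^d}$, Hurwitz's theorem bounds this number by $m(y)$ for large $j$.

\medskip\noindent
\emph{Step 2. For all sufficiently small $t\neq0$,}
\begin{equation}\label{eq:two}
N_t(g_t(q))\,N_t(g_t^2(q))<d^{2k}\qquad\text{for all }q\in V.
\end{equation}

Otherwise the inequality fails for some $t_j\to0$ and $q_j=(y_j,a_j)\in V$. Using the action, we may assume that $\|y_j\|=1$. Then $a_j$ is bounded, and after extraction $y_j\to y\neq0$. Consequently,
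$$g_{t_j}(q_j)\to\big(F(y),R(y)^d\big),\qquad
g_{t_j}^2(q_j)\to\big(F(F(y)),R(F(y))^d\big).$$
Step 1, applied to $y$ and to $F(y)$, gives $m(y)m(F(y))\geq d^{2k}$. This contradicts $f\in\Omega$.

\medskip\noindent
\emph{Step 3. Counting the preimages under $f_\varepsilon$.}

The left side of \eqref{eq:two} is a multiple of $d^2$, so it is at most $d^2(d^{2s}-1)$. Let $p\in\Cb^k\times\Cb$. If $g_t^{-2}(p)\cap V$ is not empty, choose a point $q$ in it that maximizes $N_t(g_t(q))$. Since $g_t(V)\subset V$,
$$\sharp\big(g_t^{-2}(p)\cap V\big)=\sum_{r\in g_t^{-1}(p)\cap V}N_t(r)
\leq N_t(p)\,N_t(g_t(q))\leq d^2(d^{2s}-1).$$
By induction, every point has at most $d^{2n}(d^{2s}-1)^n$ distinct preimages in $V$ under $g_t^{2n}$.

Now let $p\in\Pb^k$ and fix a lift $\widehat p\in\Cb^{k+1}\setminus\{0\}$. The map $\widehat f_\varepsilon^{\,2n}$ is homogeneous of degree $d^{2n}$, so each point of $f_\varepsilon^{-2n}(p)\cap U_\varepsilon$ has exactly $d^{2n}$ lifts that it sends to $\widehat p$. The map $\pi$ takes these lifts into $g_t^{-2n}(\pi(\widehat p))\cap V$, and it is at most $d$-to-one. This proves \eqref{eq:bound} for distinct preimages. The bound then holds with multiplicities too: as $U_\varepsilon$ is open, a preimage of $p$ in $U_\varepsilon$ of multiplicity $e$ splits into $e$ distinct preimages in $U_\varepsilon$ of any regular value of $f_\varepsilon^{2n}$ close enough to $p$.

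Finally, $f_\varepsilon$ has topological degree $d^k$ and maps $U_\varepsilon$ into itself, so one more iterate multiplies the count by at most $d^k$. The $\limsup$ in Definition \ref{def:std} is therefore at most $\sqrt{d^{2s}-1}<d^s$.
\end{proof}

\subsection{Construction of an example}

Let $P(y)=(y_0^d,\ldots,y_s^d)$. For $A\in\mathrm{GL}_k(\Cb)$, take
$$F=A\circ P,\qquad R(y)=(y_0+\cdots+y_s)^d.$$
The solutions of $F(x)=F(y)$, listed with multiplicity, are the points $(\zeta_0y_0,\ldots,\zeta_sy_s)$ with $\zeta\in\mu_d^k$. In particular, the function $m$ does not depend on $A$.

\begin{lemma}\label{le:finite}
For these pairs $(F,R)$ we have $m\leq d^k$ everywhere, and the set $B=\{[y]\in\Pb^s\,;\ m(y)=d^k\}$ is finite.
\end{lemma}

\begin{proof}
Fix $\xi\in\mu_d\setminus\{1\}$. Suppose first that $R(y)\neq0$, and normalize $y$ by $\sum y_i=1$. By \eqref{eq:m},
$$m(y)=\sharp\Big\{\zeta\in\mu_d^k\,;\ \Big(\sum\zeta_iy_i\Big)^{d^2}=1\Big\}\leq d^k.$$
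If equality holds, every $\zeta$ is a solution. Taking $\zeta_i=\xi$ and the other entries equal to $1$ gives $(1+(\xi-1)y_i)^{d^2}=1$. This leaves finitely many values for each $y_i$.

Suppose now that $R(y)=0$, and normalize $y$ by $y_j=1$ for some $j$. By \eqref{eq:m},
$$m(y)=d\cdot\sharp\Big\{\zeta\in\mu_d^k\,;\ \zeta_j=-\sum_{i\neq j}\zeta_iy_i\Big\}\leq d\cdot d^{k-1}.$$
If equality holds, then $-\sum_{i\neq j}\zeta_iy_i\in\mu_d$ for every choice of $(\zeta_i)_{i\neq j}$. Since $-\sum_{i\neq j}y_i=1$, the same test as before gives $(1-(\xi-1)y_i)^d=1$ for all $i\neq j$. Again there are finitely many possibilities.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
For $[b],[b']\in B$, the matrices $A$ with $AP(b)\in\Cb b'$ form a proper linear subspace, because $P(b)\neq0$ and $k\geq2$. As $B$ is finite, we can choose an invertible $A$ outside all these subspaces. Then $[y]$ and $[F(y)]$ never both belong to $B$, and Lemma \ref{le:finite} gives $m(y)m(F(y))<d^{2k}$ for all $[y]\in\Pb^s$. Hence $\Omega$ is not empty. Together with Section \ref{sec:as}, Lemma \ref{le:open} and Proposition \ref{prop:count}, this proves the theorem.
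\end{proof}

\end{document}
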